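\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\JJ}{\mathbb J}
\newcommand{\gX}{\mathfrak g_X}
\newcommand{\tf}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\bf\Large Boundary Lax pairs and singular boundaries\\[2mm] for the $A_n^{(1)}$ Toda field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find, for every $n\ge2$, the boundary conditions of the $A_n^{(1)}$ affine Toda field theory (ATFT) that belong to soliton-preserving $K$-matrices. They are in general singular: the field diverges logarithmically along the black nodes of the Satake diagram of $K$. All symmetric and diagonal classes of solutions of the reflection equation arise in this way, as does the symplectic soliton non-preserving one. The non-diagonal triangular solutions do not. For positive boundary parameters we construct the Hamiltonian and its global flow, and prove that the double-row transfer matrix yields infinitely many independent integrals in involution. The Hamiltonian and Lax boundary conditions coincide. We also show that the discrepancy found by Avan and Doikou for $A_2^{(1)}$ cannot be removed by a generic $K$-matrix, contrary to their conjecture.
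\end{abstract}

\section{Introduction}

A field theory with a Lax pair $(\UU,\VV)$ keeps its integrals of motion on an interval if, at each end, a matrix $K$ intertwines $\VV$ with its image under a reflection of the spectral parameter. The integrals are in involution if $K$ also solves the classical reflection equation \cite{sklyanin}. The first requirement is a boundary condition on the fields, while the second is purely algebraic. It is natural to ask which solutions of the second come from a boundary condition.

For the $A_n^{(1)}$ ATFT there are two reflection equations, called soliton non-preserving (SNP) and soliton-preserving (SP). The boundary potentials of \cite{durham} belong to the first. Delius \cite{delius} obtained a parameter-free soliton-preserving condition for complex fields, using an antilinear reflection and $K=1$. The SP equation itself was applied to the ATFT in \cite{doikou}, and Avan and Doikou \cite{AD} computed the resulting boundary Lax pairs for $n=1,2$. For $n=2$ their SP Lax pairs impose extra constraints, absent from the Hamiltonian description, which no finite field satisfies. They conjectured that a generic $K$-matrix, not known at the time, would remove these constraints.

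The invertible solutions of both quantum reflection equations have since been classified by Regelskis and Vlaar \cite{RV}. In the SP case they are, up to equivalence, symmetric, diagonal or triangular. Those of the first two kinds are labelled by affine Satake diagrams \cite{RV0}, and for large $n$ most of these diagrams have black nodes. Avan, Caudrelier and Cramp\'e \cite{ACC} showed that the flows of the double-row transfer matrix always have a zero curvature form, but that their time Lax operator need not agree with the bulk one at the ends. To our knowledge, no boundary condition for the Toda equations has been found for a $K$-matrix with black nodes.

We obtain these conditions by letting the Lax pair have a pole at the boundary, with residues in a principal $sl_2$ subalgebra attached to the black nodes. Such poles are familiar from gauge theory \cite{GW} and from the Liouville boundary of \cite{ZZ}, and degenerate branes of conformal Toda theory are studied in \cite{FR}. The idea of conjugating a Lax matrix to a finite limit at a blow-up appears, for the periodic Toda chain, in \cite{AHM}. We prove the following for all $n\ge 2$.

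\begin{itemize}
\item[(A)] For even $n$, with the reflection used in \cite{AD}, no invertible $K$-matrix makes the boundary and bulk Lax operators agree at finite fields. The conjecture is therefore false, and the reflection has to be changed by a sign (section 3.1).
\item[(B)] With the correct sign, every symmetric or diagonal class of \cite{RV} contains a $K$-matrix whose regularized intertwining relation is equivalent to an explicit boundary condition, with poles on the black nodes. The same holds for the symplectic SNP solution (sections 4.1, 4.2).
\item[(C)] These poles are unavoidable. In the SP case no other set of poles is possible, and no non-diagonal triangular $K$-matrix occurs (section 4.3).
\item[(D)] For positive parameters the conditions in (B) are exactly those of a renormalized Hamiltonian, whose flow is global. The double-row transfer matrix converges in spite of the poles. It is conserved, in involution, and gives infinitely many independent integrals (section 5).
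\end{itemize}

\section{The general scheme}

We first put the construction of \cite{sklyanin,AD0,ACC} in the form needed below. Set $N=n+1\ge3$. Let $\UU,\VV$ be $N\times N$ matrices depending on a spectral parameter $z$, with
\begin{gather}
\dot\UU-\VV'+[\UU,\VV]=0,\label{zc}\\
\{\UU_1(x,z),\UU_2(y,w)\}=[r(z,w),\,\UU_1(x,z)+\UU_2(y,w)]\,\delta(x-y).\label{pb}
\end{gather}
With $\mathcal P$ the permutation operator, the $r$-matrix in the homogeneous gradation is
\begin{equation}
r(z,w)=\frac{z+w}{z-w}\,\mathcal P+r_0,\qquad r_0=\sum_{i\ne j}\operatorname{sgn}(i-j)\,e_{ij}\otimes e_{ji}.
\end{equation}
The two types of boundary correspond to two involutive automorphisms of the Lie algebra of matrix functions of $z$:

\medskip
\noindent{\bf (I) SP}\qquad $\hat Y(z)=Y(\bar z)$, where $\bar z=\zeta/z$ and $\zeta=\pm1$;

\smallskip
\noindent{\bf (II) SNP}\quad $\hat Y(z)=-Y^t(1/z)$.
\medskip

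For a field-independent, generically invertible $K(z)$ put $\theta(Y)=K\hat YK^{-1}$. The classical reflection equation is then
\begin{equation}
(1-\theta_1)(1-\theta_2)\,r(z,w)=0,\label{cre}
\end{equation}
where $\theta_1$ acts on the first space and on $z$, and $\theta_2$ on the second space and on $w$. Sklyanin's boundary condition is $\theta(\VV)=\VV$.

We use $K^-=K$ at the left end. At the right end we take another solution $\tilde K$ of (\ref{cre}), set $K^+(z)=\tilde K^t(1/z)$, and define $\theta^+(Y)=(K^+)^{-1}\hat YK^+$. The map $\omega(Y)=-Y^t(1/z)$ commutes with the hat, and $\omega_1\omega_2r=-r$. Since $\theta^+=\omega\tilde\theta\omega$, it also satisfies (\ref{cre}).

Let $T(x,y)$ and $\hat T(x,y)$ be the transition matrices of $\UU$ and $\hat\UU$. On $[\eps,L-\eps]$ write $T=T(L-\eps,\eps)$, $\hat T=\hat T(L-\eps,\eps)$, and define
\begin{equation}
\tf_\eps(z)=\tr\big(K^+TK^-\hat T^{-1}\big).\label{transfer}
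\end{equation}
Its variation is $\delta\tf_\eps=\int\mu_x(\delta\UU)\,dx$, where $\mu_x(Y)=\tr(MY-\tilde M\hat Y)$ and
\[
M=T(x,\eps)K^-\hat T^{-1}K^+T(L-\eps,x),\quad
\tilde M=\hat T(L-\eps,x)^{-1}K^+TK^-\hat T(x,\eps)^{-1}.
\]
From $M'=[\UU,M]$ and $\tilde M'=[\hat\UU,\tilde M]$ we get $\partial_x\mu_x(Y)=\mu_x([Y,\UU])$. At $x=\eps$ one has $\mu_x(Y)=\tr M(Y-\theta Y)$, and the same holds at $L-\eps$ with $\theta^+$. Hence (\ref{pb}) and (\ref{cre}) give
\begin{equation}
\{\tf_\eps(z),\tf_\eps(w)\}=\Big[(\mu_x\otimes\mu_x)\,r(z,w)\Big]_{x=\eps}^{x=L-\eps}=0.\label{inv}
\end{equation}

The generating function of time Lax operators used in \cite{AD} is $\tf_\eps^{-1}(\mu_x\otimes{\rm id})\,r$. By (\ref{cre}) its value at an end point is fixed by $\theta_2$, as observed in \cite{ACC}. The boundary operators $\VV^{(b)}$ of \cite{AD} are linear combinations of coefficients in its asymptotic expansions in $z$. With the $\theta$ of the end in question, they therefore satisfy identically
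\begin{equation}
\theta(\VV^{(b)})=\VV^{(b)}.\label{vb}
\end{equation}

\section{The $A_n^{(1)}$ ATFT: regular and singular boundaries}

Label the nodes of the affine Dynkin diagram by $i=1,\dots,N$ modulo $N$. Node $i$ joins the \emph{sites} $i$ and $i+1$. Put $E_i=e_{i,i+1}$ and $F_i=e_{i+1,i}$ for $i<N$, $E_N=ze_{N1}$, $F_N=z^{-1}e_{1N}$, and $h_i=[E_i,F_i]$. The canonical fields $q,p$ are traceless diagonal matrices. With $\alpha_i(q)=\tr(h_iq)$ and $a_i=e^{\alpha_i(q)}$, the Lax pair is
\begin{equation}
\UU=p+\sum_ia_i(E_i+F_i),\qquad \VV=q'+\sum_ia_i(F_i-E_i).\label{lax}
\end{equation}
It satisfies (\ref{pb}), and (\ref{zc}) is equivalent to
\begin{equation}
\dot q=p,\qquad \dot p=q''-2\sum_ia_i^2h_i.\label{eom}
\end{equation}
The pair of \cite{AD} becomes (\ref{lax}) after conjugating by $\diag(u^j)$, reversing time, and setting $q=\frac\beta2\Phi\cdot H$, $m=4$, $z=-u^N$. The reflection $x\to L-x$ followed by $\omega$ preserves the form of (\ref{lax}), so it suffices to discuss the left end.

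\subsection{Regular boundaries}

Only the two full cycles contribute $z$-dependent terms to the characteristic polynomial of $\VV$. Since $\prod a_i=1$,
\begin{equation}
\det(\lambda-\VV(z))=f(\lambda)+(-1)^{N-1}\big(z+(-1)^Nz^{-1}\big),\label{det}
\end{equation}
with $f$ independent of $z$. In the SP case $\theta(\VV)=\VV$ makes $\VV(z)$ and $\VV(\zeta/z)$ conjugate. By (\ref{det}) this forces
\begin{equation}
\zeta=(-1)^N.\label{zeta}
\end{equation}
The reflection $u\to1/u$ of \cite{AD} has $\zeta=1$. The boundary conditions there are read off from $\VV^{(b)}=\VV$, which by (\ref{vb}) implies $\theta(\VV)=\VV$. We conclude:

\medskip
\noindent\emph{For odd $N$ and $\zeta=1$, in particular for the SP $A_2^{(1)}$ model of \cite{AD}, the equation $\VV^{(b)}=\VV$ has no solution with finite real or complex fields, for any invertible solution $K$ of (\ref{cre}).}
\medskip

This is (A). From now on we adopt (\ref{zeta}), which corresponds to $u\to-1/u$.

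\subsection{Singular boundaries}

Choose a proper subset $X$ of nodes, called black. The others are white. After a rotation of the diagram we may assume $N\notin X$. The black nodes group the sites into \emph{blocks} of consecutive sites, possibly of size one. They generate $\gX=\bigoplus_Psl(P)$, the sum running over the blocks. To the $j$-th node inside a block of size $k$ attach the number $c=j(k-j)$, and set
\begin{equation}
h=\sum_{i\in X}c_ih_i,\qquad s=\sum_{i\in X}\sqrt{c_i}\,(E_i+F_i).
\end{equation}
On a block $P$ of size $k$ these are twice the usual spin matrices. Thus $h=\diag(k-1,k-3,\dots,1-k)$, and $s$ has the same spectrum. The unit eigenvectors of $s$ with eigenvalues $\pm(k-1)$ are
\begin{equation}
(v^P_\pm)_j=(\pm1)^{k-j}\,2^{(1-k)/2}\binom{k-1}{j-1}^{1/2},\qquad j=1,\dots,k.\label{vpm}
\end{equation}
Let $\Pi_\pm=\sum_Pv_\pm^P(v_\pm^P)^t$, and let $\mathsf d$ be the matrix equal to $|P|-1$ on each block $P$. A white node $i$ leads from a block $P$ to the next block $Q$. We write $i:P\to Q$ and put $d_i=-\alpha_i(h)=|P|+|Q|-2$.

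Split $q=q_X+\chi$, with $q_X\in\gX$ and $\chi$ constant on blocks. We say that the field has a \emph{pole along $X$} if $\chi$ has a limit at $x=0$ and
\begin{equation}
a_i(x)=\frac{\sqrt{c_i}}{2x}\,(1+o(1)),\qquad i\in X.\label{pole}
\end{equation}
Then $q_X=-\frac12h\ln(2x)+{\rm const}+o(1)$, and the $x^{-2}$ terms of this profile cancel in (\ref{eom}). For the white nodes the limits
\begin{equation}
b_i=\lim_{x\to0}\,(2x)^{-d_i/2}a_i(x)
\end{equation}
exist, and $b_i$ is a fixed positive multiple of $e^{\alpha_i(\chi(0))}$.

We call $K$ \emph{adapted} to $X$ if $\theta$ fixes every element of $\gX$. The divergent part of $\VV$ lies in $\gX$, so it then drops out of $\theta(\VV)-\VV$. Solutions of the auxiliary problem behave like $x^{s/2}$, and the remaining part of $\VV$ should be evaluated in that frame. We therefore define the boundary Lax operator
\begin{equation}
\BB=\lim_{x\to0}x^{-s/2}\Big(\chi'+\sum_{i\notin X}a_i(F_i-E_i)\Big)x^{s/2}.
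\end{equation}
Since $x^{(\mathsf d\mp s)/2}\to\Pi_\pm$, formula (\ref{vpm}) gives
\begin{equation}
\BB=\chi'(0)+\sum_{i:P\to Q}b_i\Big((-1)^{|Q|}z^{\delta_{iN}}\,v_+^P(v_-^Q)^t+z^{-\delta_{iN}}\,v_+^Q(v_-^P)^t\Big).\label{B}
\end{equation}
Our boundary equation is
\begin{equation}
\theta(\BB)=\BB.\label{be}
\end{equation}
For $X=\emptyset$ it is Sklyanin's condition. Section 5 shows that it leads to conservation of the transfer matrix in the presence of poles as well.

\section{The boundary $A_n^{(1)}$ case}

This section is algebraic. The quantities $\chi'=\chi'(0)$ and $b_i\neq0$, and the boundary parameters, may be complex.

\subsection{SNP boundary conditions}

Let $N$ be even and $X=\{1,3,\dots,N-1\}$. Take the symplectic matrix $K=\sum_{i\in X}(E_i-F_i)$, the classical form of the solution in \cite{MRS}. Write $\mathbb C^N=\mathbb C^{N/2}\otimes\mathbb C^2$. Then
\[
\theta\big(A(z)\otimes y\big)=A^t(1/z)\otimes(y-\tr y).
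\]
So $K$ is adapted to $X$, and $\theta^2=1$. Conjugation by $K\otimes K$ changes the sign of the part $r_X\in\gX\otimes\gX$ of $r_0$ and fixes the rest of $r$. Hence $\theta_1\theta_2r=-r+2r_X$, and
\[
(1-\theta_1)(1-\theta_2)r=(1-\theta_1)(1+\theta_1\theta_2)r=2(1-\theta_1)r_X=0.
\]
By (\ref{B}), $\BB=\chi'+A(z)\otimes v_+v_-^t$, where $A^t(1/z)=A(z)$ and $\tr v_+v_-^t=0$. Thus $\theta(\BB)-\BB=-2\chi'$, and (\ref{be}) is equivalent to
\begin{equation}
\chi'(0)=0.\label{snp}
\end{equation}
This $K$ admits no regular boundary condition, since the $(4,1)$ entry of $\theta(\VV)=\VV$ forces $a_2=0$.

\subsection{SP boundary conditions}

An SP matrix is adapted to $X$ if and only if it commutes with $\gX$. It is then a scalar on each block of size at least two, and it preserves the span of the other sites. We may therefore contract each block to a single index, keeping the name $K$. Let $\JJ$ be the periodic Jacobi matrix
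\begin{equation}
\JJ=\sum_P\chi'_Pe_{PP}+\sum_{i:P\to Q}b_i\Big((-1)^{|Q|}z^{\delta_{iN}}e_{PQ}+z^{-\delta_{iN}}e_{QP}\Big).\label{J}
\end{equation}
If $\Omega_\pm$ is the matrix with columns $v^P_\pm$, then $\BB K-K\hat\BB=\Omega_+(\JJ K-K\hat\JJ)\Omega_-^t$. Hence (\ref{be}) is equivalent to
\begin{equation}
\JJ(z)K(z)=K(z)\JJ(\bar z).\label{JK}
\end{equation}

Write $N=k+2\ell+k'$ with non-negative integers, and set $\kappa=(-1)^k$, $\kappa'=(-1)^{k'}$, so that $\zeta=\kappa\kappa'$. Take the blocks
\begin{equation}
P=\{1,\dots,k\},\qquad P'=\{k+\ell+1,\dots,k+\ell+k'\},\label{blocks}
\end{equation}
omitting them when empty, and let all other sites be blocks of size one. These other sites form $\ell$ nested pairs $(k+j,\,N+1-j)$, $1\le j\le\ell$, which we call \emph{rungs}.

We use the Baxterized form of \cite{IO} (see also \cite{KM}),
\begin{equation}
K(z)=(1-zG)(1-\bar zG)^{-1},\label{K}
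\end{equation}
with $G$ constant. The equation $\theta(Y)=Y$ is equivalent to the vanishing of
\[
D(Y)=(1-\bar zG)\,Y\,(1-zG)-(1-zG)\,\hat Y\,(1-\bar zG).
\]
Write $\JJ=\JJ_0+z\JJ_++\bar z\JJ_-$ and $\Delta=\JJ_+-\JJ_-$. Expanding,
\[
D(\JJ)=(z-\bar z)\Big([G,\JJ_0]+\Delta+\zeta G\Delta G-(z+\bar z)(\JJ_+G-G\JJ_-)\Big).
\]
So (\ref{JK}) amounts to
\begin{equation}
\JJ_+G=G\JJ_-,\qquad [G,\JJ_0]+\Delta+\zeta G\Delta G=0.\label{alg}
\end{equation}

\subsubsection{Non-diagonal $K$-matrix}

Let $\ell\ge1$ and $\eta,\rho\ne0$. Define $G$ to be $0$ on $P$, to be $\gamma=(-1)^{\ell-1}\kappa\eta\rho$ on $P'$, and on the $j$-th rung to be
\begin{equation}
G_j=\kappa\eta\begin{pmatrix}0&(-1)^{j-1}\kappa'\\ (-1)^j&(-1)^{\ell-1}(\rho+\kappa'/\rho)\end{pmatrix}.\label{G}
\end{equation}
As $G$ is a direct sum over $P$, $P'$ and the rungs, (\ref{alg}) splits into components. The non-trivial ones are the following.

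\emph{Rung $j$ with rung $j+1$.} The two components of $\JJ_0$ are $\mp\diag(b_{k+j},-b_{N-j})$. We have $G_{j+1}=\sigma_3G_j\sigma_3$, with non-zero off-diagonal entries. The condition is $b_{N-j}=b_{k+j}$.

\emph{Rung $\ell$ with $P'$, if $k'\ge1$.} The column $(\kappa'b_{k+\ell},b_{N-\ell})^t$ and the row $(b_{k+\ell},-b_{N-\ell})$ must be eigenvectors of $G_\ell$ with eigenvalue $\gamma$. Such eigenvectors are multiples of $(\kappa',\rho)^t$ and $(1,-\rho)$. Both conditions give $b_{N-\ell}=\rho b_{k+\ell}$.

\emph{Rung $1$ with $P$, if $k\ge1$.} Here $\JJ_+=\kappa b_Ne_{NP}$ and $\JJ_-=\zeta b_Ne_{PN}$, so $\JJ_+G=G\JJ_-=G\Delta G=0$. The remaining column is $\kappa(0,b_N-\eta b_k)^t$ and the remaining row is $\zeta(0,\eta b_k-b_N)$. Both give $b_N=\eta b_k$.

\emph{Rung $j$ with itself.} In general the component of $\JJ_0$ is $\diag(\chi'_{k+j},\chi'_{N+1-j})$, and its two entries must be equal. There are two exceptions, which cannot concern the same rung since $N\ge3$. We describe them in rung coordinates.

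If $k'=0$ and $j=\ell$, the component also contains $b_{k+\ell}(e_{21}-e_{12})$. It commutes with $G_\ell$ exactly when $\chi'_{k+\ell}-\chi'_{k+\ell+1}=(\rho+\rho^{-1})b_{k+\ell}$.

If $k=0$ and $j=1$, then $\JJ_+=-b_Ne_{21}$ and $\JJ_-=\zeta b_Ne_{12}$, so $\JJ_+G=G\JJ_-=-\zeta\eta b_Ne_{22}$. With $Y=e_{21}+\zeta e_{12}$ we have
\[
\Delta=-b_NY,\qquad \zeta G_1YG_1=\eta^2Y,\qquad [G_1,\JJ_0]=\eta(\chi'_N-\chi'_1)Y.
\]
The condition is $\chi'_N-\chi'_1=(\eta+\eta^{-1})b_N$.

Altogether, \emph{equation (\ref{be}) is equivalent to the Dirichlet conditions}
\begin{equation}
\begin{gathered}
b_{N-j}=b_{k+j}\quad(1\le j<\ell),\\
b_N=\eta\,b_k\ \text{ if }k\ge1,\qquad b_{N-\ell}=\rho\,b_{k+\ell}\ \text{ if }k'\ge1,
\end{gathered}\label{dir}
\end{equation}
\emph{together with the Neumann or Robin conditions, for $1\le j\le\ell$,}
\begin{equation}
\chi'_{k+j}-\chi'_{N+1-j}=\delta_{j\ell}\,\delta_{k'0}\,(\rho+\rho^{-1})\,b_{k+\ell}-\delta_{j1}\,\delta_{k0}\,(\eta+\eta^{-1})\,b_N.\label{rob}
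\end{equation}
With the $|X|$ conditions (\ref{pole}) these make $n$ conditions for $n$ fields.

\subsubsection{Diagonal $K$-matrix}

Let $\ell=0$ and $k,k'\ge1$. Take $G=0$ on $P$ and $G=-\kappa\eta$ on $P'$. Again $\JJ_+G=G\JJ_-=G\Delta G=0$, and
\[
[G,\JJ_0]+\Delta=(b_N-\eta b_k)(\kappa e_{P'P}-\zeta e_{PP'}).
\]
So (\ref{be}) is equivalent to
\begin{equation}
b_N=\eta\,b_k.\label{dir0}
\end{equation}
Finally, for $k=N$ take $G=0$, that is $K=1$. Then $\JJ=\zeta b_N(z+\bar z)$ is a scalar and (\ref{JK}) holds. The boundary condition is (\ref{pole}) alone.

\subsubsection{The reflection equation}

The matrices $G$ are among the constant solutions listed by Mudrov \cite{mudrov}. We check (\ref{cre}) directly, so that nothing depends on matching conventions. For commuting variables $\xi_1,\xi_2$,
\begin{multline*}
\frac{z+w}{z-w}\Big[(1-\bar z\xi_1)(1-w\xi_1)(1-z\xi_2)(1-\bar w\xi_2)-(\xi_1\leftrightarrow\xi_2)\Big]\\
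=(\xi_1-\xi_2)\Big[(z+\bar z+w+\bar w)(1+\zeta\xi_1\xi_2)-(z\bar w+\bar zw+2\zeta)(\xi_1+\xi_2)\Big].
\end{multline*}
Put $\xi_1=G\otimes1$ and $\xi_2=1\otimes G$, subtract the same expression with $z\leftrightarrow\bar z$, and multiply on the right by $\mathcal P$. The result is $D\otimes D$ applied to the first term of $r$. On constant matrices $D=(z-\bar z)\operatorname{ad}G$. Therefore
\[
(D\otimes D)\,r=(z-\bar z)(w-\bar w)\Big((\xi_1^2-\xi_2^2)\mathcal P+[\xi_1,[\xi_2,r_0]]\Big).
\]
Pairing the second space with an arbitrary matrix $Y$, we reduce (\ref{cre}) to
\begin{equation}
[G^2,Y]=[G,\mathsf R(C)],\qquad C=[G,Y],\quad \mathsf R(C)_{ij}=\operatorname{sgn}(i-j)\,C_{ij}.\label{const}
\end{equation}

It suffices to take $Y$ with its rows in one of $P$, $P'$ or a rung, and likewise its columns. If both lie in $P$, or both in $P'$, the two sides vanish. If only the rows lie in $P$, then $\mathsf R=-1$ and both sides equal $-YG^2$. If only the columns do, then $\mathsf R=1$ and both sides equal $G^2Y$.

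In the remaining cases put $\tau=\tr G_j$. Outside $P$ we have $G^2=\tau G-\kappa'\eta^2$, so $GC+CG=[G^2,Y]=\tau C$. If the rows form a rung enclosing the columns, $\mathsf R(C)=-\sigma_3C$. If the columns form a rung enclosing the rows, $\mathsf R(C)=C\sigma_3$. If both are the same rung, $\mathsf R(C)$ is the average of these two expressions. From $G_j\sigma_3+\sigma_3G_j=\tau(\sigma_3-1)$ we get $[G,-\sigma_3C]=[G,C\sigma_3]=\tau C$. This proves (\ref{const}).

We now compare with \cite{RV}. There it is proved that, for $N\ge3$, every invertible solution of the quantum SP equation is equivalent to a symmetric, a diagonal or a triangular one. Equivalence is generated by scalar factors, constant diagonal conjugation, rotation of the diagram, transposition, and a change of sign of the spectral parameter $\mathsf u$. The three kinds are as follows.
\begin{itemize}
\item The symmetric solutions are proportional to $(1-G'/\mathsf u)(1-\mathsf uG')^{-1}$, for some $(k,\ell,k')$ with $\ell\ge1$. Here $G'$ is $0$ on $P$, $-\lambda\mu$ on $P'$, and $\mu\left(\begin{smallmatrix}0&-1\\-1&\lambda^{-1}-\lambda\end{smallmatrix}\right)$ on each rung, with $\lambda,\mu\ne0$.
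\item The diagonal solutions are equivalent to matrices of the same form with $\ell=0$.
\item The other triangular solutions, and all matrices equivalent to them, have an entry $K_{ij}\ne0$ with $K_{ji}=0$.
\end{itemize}
Set $z=\sqrt\zeta/\mathsf u$. Choose $\eta,\rho$ so that $\sqrt\zeta\,\gamma=-\lambda\mu$ and $\kappa\eta^2=-\mu^2$. Then $G'$ is diagonally conjugate to $\sqrt\zeta\,G$. For $\ell=0$ only the value on $P'$ has to be matched, which fixes $\eta$. So our matrices (\ref{K}) meet every symmetric and every diagonal class, and (B) is proved.

\subsection{Admissible poles and $K$-matrices}

Now let $X$ be arbitrary, and let $K$ be any invertible SP matrix adapted to $X$. We do not assume (\ref{cre}). Suppose that (\ref{JK}) holds for at least one set of boundary values.

Let $Q,Q'$ be two distinct indices whose rows and columns in $K$ vanish off the diagonal, with diagonal entries $y_Q,y_{Q'}$. The $(Q,Q')$ entry of the adjugate of $\lambda-\JJ$ is a sum over the two paths from $Q$ to $Q'$ round the cycle. Exactly one path uses node $N$, so this entry equals
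\[
C_1f_1(\lambda)+z^{\pm1}C_2f_2(\lambda),\qquad C_1C_2\neq0.
\]
Here $f_1,f_2$ are the characteristic polynomials of the two open chains lying strictly between $Q$ and $Q'$, and they do not depend on $z$. Equation (\ref{JK}) implies
\[
(y_{Q'}-y_Q)\,C_1f_1(\lambda)+(y_{Q'}z^{\pm1}-y_Q\bar z^{\pm1})\,C_2f_2(\lambda)=0.
\]
If $\deg f_1\ne\deg f_2$, both coefficients vanish, which is impossible for $z\ne\bar z$. So $Q$ and $Q'$ are antipodal on the contracted cycle.

This applies to any two blocks of size at least two. There are thus at most two such blocks, and up to rotation $X$ is of the form (\ref{blocks}). It also applies with $X=\emptyset$ to any $K$ that is scalar on two adjacent sites. These are not antipodal for $N\ge3$, so (\ref{K}) admits no regular boundary condition when $k\ge2$ or $k'\ge2$.

Next let $\Sigma$ be a diagonal matrix of signs with $\Sigma_Q\Sigma_{Q'}=(-1)^{|Q'|}$ for each white node $i:Q\to Q'$ other than $N$. By (\ref{zeta}) and (\ref{J}), $\hat\JJ=\Sigma\JJ^t\Sigma$. Hence (\ref{JK}) reads $\JJ(K\Sigma)=(K\Sigma)\JJ^t$. As in (\ref{det}), the characteristic polynomial of $\JJ$ is a function of $\lambda$ plus a non-constant function of $z$. So for generic $z$ we can write $\JJ=O\Lambda O^{-1}$, with $\Lambda$ diagonal and of simple spectrum. Then $O^{-1}K\Sigma(O^t)^{-1}$ commutes with $\Lambda$ and is diagonal. It follows that $K\Sigma$ is symmetric, a special case of \cite{TZ}. We have obtained (C):

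\medskip
\noindent\emph{In the SP case, (\ref{be}) can hold only for the pole sets (\ref{blocks}) and their rotations, and never for a non-diagonal triangular solution of \cite{RV}. If $k\ge2$ or $k'\ge2$, no regular field satisfies Sklyanin's condition with the matrix (\ref{K}).}

\section{The boundary Hamiltonian and the integrals of motion}

We now take real fields on $(0,L)$. Either both ends carry the SNP condition of section 4.1, or each carries an SP condition of section 4.2, with its own $(k,\ell,k')$ and its own $\eta,\rho>0$. We write out the terms belonging to $x=0$.

\subsection{The Hamiltonian}

The relations (\ref{dir}), (\ref{dir0}) prescribe $\alpha_i(\chi)-\alpha_{k-i}(\chi)$ for each pair $\{i,k-i\}$ of distinct white nodes. The pairs are disjoint, and the numbers $\alpha_i(\chi)$, $i\notin X$, are subject only to having zero sum. Hence real solutions exist. The difference of two solutions satisfies $\chi_i+\chi_{k+1-i}=0$, so they form a translate of
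\[
\mathcal N=\operatorname{span}\{e_{k+j,k+j}-e_{N+1-j,N+1-j}:\ 1\le j\le\ell\}.
\]
Define the boundary potential
\begin{equation}
\mathcal B=\tfrac12\delta_{k'0}(\rho+\rho^{-1})\,b_{k+\ell}+\tfrac12\delta_{k0}(\eta+\eta^{-1})\,b_N
\end{equation}
for $\ell\ge1$, and $\mathcal B=0$ for $\ell=0$. In the SNP case let $\mathcal N$ be the space of all $\chi$, and $\mathcal B=0$.

Fix a smooth $q^0$ on $(0,L)$ which, near each end, satisfies (\ref{pole}) with no error term and has a constant $\chi$ obeying the Dirichlet conditions. The phase space is
\begin{equation}
\Gamma=\{(q,p):\ \phi=q-q^0\in H^1(0,L),\ p\in L^2(0,L),\ \phi(0)\in\mathcal N^-,\ \phi(L)\in\mathcal N^+\}.
\end{equation}
Its elements satisfy (\ref{pole}) and the Dirichlet conditions. Moreover $|\phi_X|\le x^{1/2}\|\phi'\|_2$, and $\phi_X/x\in L^2$ by Hardy's inequality. The function $j^0=-(q^0)''+2\sum(a_i^0)^2h_i$ is bounded. With $\mathsf e(y)=e^{2y}-1-2y$, the Hamiltonian
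\begin{equation}
\mathcal H=\int_0^L\Big(\tfrac12\tr(p^2+\phi'^2)+\sum_i(a_i^0)^2\,\mathsf e(\alpha_i(\phi))+\tr(j^0\phi)\Big)dx+\mathcal B^-+\mathcal B^+\label{H}
\end{equation}
is therefore finite on $\Gamma$. The integral is the usual energy $\int(\frac12\tr(p^2+q'^2)+\sum a_i^2)$, renormalized as follows. On $[\eps,L-\eps]$ one subtracts its value at $(q^0,0)$ and the surface term $[\tr((q^0)'\phi)]_\eps^{L-\eps}$, and then lets $\eps\to0$.

Varying $\mathcal H$ on $\Gamma$ gives (\ref{eom}) and the natural boundary condition $\tr(\chi'(0)Y)=\partial_Y\mathcal B$ for $Y\in\mathcal N$. This is exactly (\ref{rob}), or (\ref{snp}). \emph{The Hamiltonian boundary conditions are thus equivalent to (\ref{be}), with no extra constraint on either side.}

We must show that this singular problem has solutions. Let $\mathcal L$ be the self-adjoint operator of the closed form $\int(\tr\phi'^2+4\sum(a_i^0)^2\alpha_i(\phi)^2)$, defined on the fields $\phi$ allowed in $\Gamma$. The equation is
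\[
\ddot\phi+\mathcal L\phi=F(\phi),\qquad F(\phi)=-2\sum_i(a_i^0)^2\,\mathsf e(\alpha_i(\phi))\,h_i-j^0,
\]
with Neumann data $\mathsf n=\nabla\mathcal B\in\mathcal N$ at the ends. On a time interval of length $t_0\le L/2$ put
\[
\|\phi\|_*=\sup_t\big(\|\phi\|_{H^1}+\|\dot\phi\|_2\big)+\|x^{-3/2}\phi_X\|_{L^2_{t,x}}+(\text{the same term at }L).
\]
For prescribed $F$ and $\mathsf n$ we claim that
\begin{equation}
\|\phi\|_*\le C\big(\|\phi|_{t=0}\|_{H^1}+\|\dot\phi|_{t=0}\|_2+\|F\|_{L^1_tL^2_x}+\|\mathsf n\|_{L^2_t}\big).\label{lin}
\end{equation}
The datum $\mathsf n$ is removed by subtracting the wave $-\int_0^{(t-x)_+}\mathsf n$, which the black roots annihilate. The energy inequality for $\mathcal L$ then bounds the first term of $\|\phi\|_*$.

For the weighted term, multiply $\phi_X$ by a cutoff supported near $0$. The product $\psi$ solves
\[
\ddot\psi-\psi''+x^{-2}\mathcal A\psi=\tilde F,\qquad\mathcal A\psi=\sum_{i\in X}c_i\alpha_i(\psi)h_i,
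\]
on the half-line, and $\|\tilde F\|_{L^1_tL^2_x}$ is bounded by the right side of (\ref{lin}). The symmetric operator $\mathcal A$ is positive definite, so its eigenvalues are of the form $\nu^2-\frac14$ with $\nu>\frac12$. We use the Hankel transform, as in \cite{BPST}. A free eigencomponent is
\[
\psi=\sum_\pm\int_0^\infty\sqrt{\xi x}\,J_\nu(\xi x)\,e^{\pm i\xi t}f_\pm(\xi)\,d\xi,
\]
and Plancherel's theorem in $t$ gives
\[
\iint\frac{|\psi|^2}{x^3}\,dt\,dx=2\pi\int_0^\infty\frac{J_\nu(y)^2}{y^2}\,dy\ \sum_\pm\int_0^\infty\xi^2|f_\pm|^2d\xi.
\]
The first integral is finite because $\nu>\frac12$, and the sum is the energy. Duhamel's formula completes the proof of (\ref{lin}).

On a ball for $\|\cdot\|_*$, the bound $|\phi_X|\le Cx^{1/2}$ gives, near $x=0$,
\[
|F(\phi)-F(\tilde\phi)|\le C\big(|\phi-\tilde\phi|+x^{-3/2}|\phi_X-\tilde\phi_X|\big).
\]
Thus $F$ and $\mathsf n$ are Lipschitz into the spaces in (\ref{lin}), with constant $Ct_0^{1/2}$. The contraction principle gives a unique solution with $\|\phi\|_*<\infty$, for a time depending only on the norm of the data.

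The combinations $\dot q\pm q'$ are transported along characteristics with locally bounded sources. So $x\mapsto q'(x,\cdot)$ is continuous into $L^2_t$ on $(0,L)$. For $\chi'$ and $\dot\chi$ this holds up to $x=0$, since their equation involves only white nodes. In particular (\ref{be}) holds for almost every $t$. As $F\in L^2_{t,x}$ and $\dot\chi(0,\cdot)\in L^2_t$, the linear energy identity and the chain rule show that $\mathcal H$ is constant.

Finally, $\mathcal B^\pm\ge0$ and $\mathsf e\ge0$, and $\sum_i\mathsf e(\alpha_i(\phi))\ge c|\phi|^2$ because $\sum\alpha_i=0$. Using this last bound on the middle third of the interval gives $\mathcal H\ge c(\|\phi\|_{H^1}^2+\|p\|_2^2)-C$. Hence \emph{every point of $\Gamma$ evolves for all time, uniquely among solutions with locally finite $\|\phi\|_*$.}

\subsection{The transfer matrix}

Fix $z\ne0$ at which $K^\pm$ are finite and invertible, and put $x_0=L/2$.

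\paragraph{Convergence.} The part of $\UU$ in $\gX$ is
\[
\UU_X=p_X+\sum_{i\in X}a_i(E_i+F_i)=\frac s{2x}+R,
\]
where $R\in L^2(0,x_0)$ by Hardy's inequality. Let $g'=\UU_Xg$ with $g(x_0)=1$. Put $y=x^{\mathsf d/2}g$ and $\tilde y=g^{-1}x^{\mathsf d/2}$. The matrix $A=(\mathsf d+s)/2$ is symmetric and non-negative, and $\Pi_-$ projects on its kernel. We have
\[
y(x)=(x/x_0)^Ay(x_0)-\int_x^{x_0}(x/x')^AR(x')\,y(x')\,dx'.
\]
Since $\|(x/x')^A\|\le1$, Gronwall's inequality bounds $y$ in terms of $\|R\|_{L^1}$. Dominated convergence then shows that $y$ has a limit at $0$. The same argument applies to $\tilde y$, with $(\mathsf d-s)/2$ in place of $A$. The limits satisfy
\begin{equation}
y(0)=\Pi_-\,y(0),\qquad\tilde y(0)=\tilde y(0)\,\Pi_+.\label{ylim}
\end{equation}

Write $T(x,x_0)=gS$. Then $S'=\tilde\UU S$, where
\[
\tilde\UU=g^{-1}(\UU-\UU_X)g=(p-p_X)+\tilde y\sum_{i\notin X}x^{-d_i/2}a_i(E_i+F_i)\,y.
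\]
This lies in $L^2(0,x_0)$. Hence $S^{\pm1}$ converge as $x\to0$, with error $O(x^{1/2})$, and so do their hatted versions. Since $K$ is adapted, $gK=K\hat g$. The divergent factors therefore cancel between the two rows:
\begin{equation}
T(x_0,\eps)\,K\,\hat T(x_0,\eps)^{-1}=S(\eps)^{-1}K\hat S(\eps).\label{dress}
\end{equation}
The same holds at $L$. Thus \emph{$\tf(z)=\lim_{\eps\to0}\tf_\eps(z)$ exists on $\Gamma$, uniformly on bounded sets.}

\paragraph{Conservation.} For the solutions of section 5.1 and interior points $x,x'$,
\[
\partial_tT(x,x')=\VV(x)T(x,x')-T(x,x')\VV(x').
\]
To see this, mollify $\UU$ and $\VV$. They converge locally in $C_tL^2_x$ and $C_xL^2_t$ respectively, and their curvature tends to zero in $L^1_{\rm loc}$. So the holonomy round every interior rectangle is trivial.

By (\ref{dress}), the left end contributes to $\dot\tf_\eps$ the trace of a uniformly bounded matrix times
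\begin{equation}
g^{-1}\big(\theta(\VV)-\VV\big)g\,\big|_{x=\eps}.\label{defect}
\end{equation}
The part of $\VV$ in $\gX$ drops out. Split the rest as $\sum_{d\ge0}\VV^{(d)}$, collecting the white nodes with $d_i=d$ and including $\chi'$ in $\VV^{(0)}$. The corresponding part $\BB^{(d)}$ of $\BB$ has eigenvalue $d$ under $\operatorname{ad}s$. Since $\theta(s)=s$, equation (\ref{be}) gives $\theta(\BB^{(d)})=\BB^{(d)}$ for each $d$.

The matrices $\VV^{(0)}$ and $\theta(\VV^{(0)})$ commute with $\gX$. Their contribution to (\ref{defect}) is therefore $(\theta-1)\VV^{(0)}(\eps)$. This tends to $(\theta-1)\BB^{(0)}=0$ in $L^2_t$.

For $d\ge1$ put $W=x^{-d/2}\VV^{(d)}$. It is continuous up to $x=0$, and $\Pi_+W(0)\Pi_-=\BB^{(d)}$. It lies in the space $\{Y:\mathsf dY+Y\mathsf d=dY\}$, which $\theta$ preserves. On that space $Y\mapsto\Pi_+Y\Pi_-$ is the spectral projector of $\operatorname{ad}s$ for the eigenvalue $d$, so it commutes with $\theta$. By (\ref{ylim}) the contribution to (\ref{defect}) is
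\[
\tilde y\,\big((\theta-1)W\big)\,y\ \longrightarrow\ \tilde y(0)\,\big((\theta-1)\BB^{(d)}\big)\,y(0)=0,
\]
with a bound that is locally uniform in $t$. Integrating $\dot\tf_\eps$ over time and letting $\eps\to0$, we find that \emph{$\tf(z)$ is conserved.}

\paragraph{Involution.} We pass to the limit in (\ref{inv}). For fixed $x$ the functional $\mu_x$ converges as $\eps\to0$, by (\ref{dress}). It remains to bound it uniformly in $\eps$ for small $x$.

The estimates leading to (\ref{dress}) hold for any complex $R$ with values in $\gX$, and depend on $R$ only through $\|R\|_{L^1}$. Add $\lambda\varphi Y$ to $\UU$, where $Y\in\gX$, $\|Y\|\le1$, $|\lambda|\le1$, and $\varphi\ge0$ has integral one and support in $(\eps,2x)$. The new $\tf_\eps$ is holomorphic in $\lambda$. Moving its left cutoff to $2x$ removes all dependence on $\lambda$, and changes it by $O(x^{1/2})$. Apply Cauchy's estimate at $\lambda=0$ and let $\varphi$ concentrate at $x$. This gives
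\[
|\mu_x(Y)|\le Cx^{1/2}\|Y\|,\qquad Y\in\gX.
\]
A perturbation of the same kind along a block-constant diagonal matrix, or along $a_i(E_i+F_i)$ with $i$ white, keeps $\tilde\UU$ bounded in $L^1$. On these directions Cauchy's estimate gives $\mu_x=O(1)$.

It follows that $\delta\tf_\eps/\delta p=O(1)$ and $\delta\tf_\eps/\delta q=O(x^{-1/2})$, uniformly in $\eps$. By dominated convergence the canonical bracket of the limits is an absolutely convergent integral, and
\begin{equation}
\{\tf(z),\tf(w)\}=0.
\end{equation}

\paragraph{Independence.} Take real $z_1,\dots,z_m$ at which $K^\pm$ are finite and invertible. Assume that these points and their reflections ($\bar z_a$ for SP, $1/z_a$ for SNP) are $2m$ distinct non-zero numbers. Choose $q=0$ on an interior interval $I$, fix the fields outside $I$, and let $p$ vary on $I$.

The transition matrices across $I$ at the $2m$ points obey a control system on $SL_N(\mathbb R)^{2m}$, with drift $\sum(E_i+F_i)$ and control $p$. The $2N$ weights $\pm\alpha_i$ are distinct for $N\ge3$. So the ideal generated by the control directions, in the Lie algebra of the system, contains every $E_i$ and $F_i$. These generate $sl_N(\mathbb R)[z,z^{-1}]$, which maps onto $sl_N(\mathbb R)^{2m}$ by interpolation. For an analytic system in which this ideal has full rank, the set reached at any fixed positive time has non-empty interior \cite{SJ}.

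Each $\tf(z_a)$ has the form $\tr(\mathcal K^+T_I\mathcal K^-\hat T_I^{-1})$, with fixed real invertible $\mathcal K^\pm$. It is a non-constant analytic function of its own pair of factors. Hence \emph{the values of $(\tf(z_1),\dots,\tf(z_m))$ cover an open subset of $\mathbb R^m$, for every $m$.} This completes the proof of (D).

\section{The boundary $A_2^{(1)}$ case}

For $N=3$ we have $\bar z=-1/z$. The three basic cases of section 4.2 are
\[
\begin{array}{c|c|l}
(k,\ell,k')&G&\text{boundary condition}\\ \hline
(3,0,0)&0&a_1\sim a_2\sim1/(\sqrt2\,x)\\[1mm]
(2,0,1)&\diag(0,0,-\eta)&a_1\sim1/(2x),\quad a_3/a_2\to\eta\\[1mm]
(1,1,0)&\eta\big(e_{32}-e_{23}-(\rho+\rho^{-1})e_{33}\big)&a_3=\eta a_1,\quad\alpha_2(q')=(\rho+\rho^{-1})a_2
\end{array}
\]
The last line is regular. Its $G$ has a zero eigenvalue, like the non-diagonal matrix of \cite{AD}, where this eigenvalue was suspected of causing the discrepancy. It causes no difficulty once the sign (\ref{zeta}) is used.

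For diagonal $K$-matrices the sign is not enough, and poles are needed. The extra constraints found in \cite{AD} already point to them. In our notation they read $a_2^{-2}\to0$ at the end where $K$ is scalar on the sites $2,3$, and $a_1^{-2}\to0$ at the end where it is scalar on the sites $1,2$. In each case the exponential that diverges is the one on the black node. Condition (\ref{pole}) supplies the rate of divergence, and the parameter of $K$ becomes the limiting ratio of the other two exponentials.

\section{Comments}

The difficulties met with SP boundaries in \cite{AD} have two separate causes. One is the sign in the reflection of the spectral parameter for even $n$. The other is that a $K$-matrix which is scalar on adjacent sites describes a boundary where the field is infinite. With both taken into account, the two-parameter symmetric $K$-matrices and the diagonal ones describe boundary conditions of the ATFT in every rank.

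The scope of the results is as follows. Statements (B) and (C) concern field-independent $K$-matrices and poles of the form (\ref{pole}), and they hold for complex parameters. Statement (D) is proved for real fields and $\eta,\rho>0$. We have shown that $\tf(z)$ is conserved by the flow of (\ref{H}). We have not derived its large-$z$ expansion in local charges, and we do not claim that the integrals form a complete set.

The definition of $\BB$ uses only the principal $sl_2$ subalgebra of $\gX$, and makes sense for any affine algebra. It would be natural to examine the Satake diagrams of the other affine types in the same way, and to compare the massless limit of the present boundaries with the degenerate branes of \cite{FR}.

\end{document}
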